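\documentclass[leqno,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,a4wide}

\newcommand\sih[1]{\hat\Sigma^b_{#1}}
\newcommand\pih[1]{\hat\Pi^b_{#1}}
\newcommand\btc{\mathit{BTC}^0}
\newcommand\ind{\mathit{IND}}
\newcommand\pind{\mathit{PIND}}
\newcommand\ppind{\mathit{(P)IND}}
\newcommand\p[1]{\langle#1\rangle}
\newcommand\fl[1]{\lfloor#1\rfloor}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\title{A short proof of conservation over induction rules\\
in bounded arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Je\v r\'abek's theorem that for $i>0$ and a
$\forall\sih i$-axiomatized theory~$T$, each $\forall\pih i$ consequence of
$T+S^{i+1}_2$ (of $T+S^i_2$) can be derived from $T$ by one application of
the $\pih i$ induction (polynomial induction) rule. The proof consists of a
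compactness argument and an explicit induction formula, both common to the
two rules. Its two lemmas also yield the $\sih i$ counterpart of the theorem,
as well as Buss's conservation theorem.
\end{abstract}

\section{Introduction}

Induction can be added to a theory as an axiom scheme or as an inference
rule. The rule is more restrictive, since it applies only when the base case
and the induction step have been proved outright. Still, the scheme and the
rule often have the same consequences of low quantifier complexity.

For Buss's theories $T^i_2$ and $S^i_2$, conservation over the $\sih i$ rules
was established by Bloch~\cite{bloch} and by Cord\'on-Franco,
Fern\'andez-Margarit, and Lara-Mart\'\i n~\cite{cffmlm}. The weaker $\pih i$
rules were treated by Je\v r\'abek, whose main conservation
theorem~\cite[Thm.~5.9]{jer} reads as follows: if $i>0$ and $T$ is
$\forall\sih i$-axiomatized, then $T+S^{i+1}_2$ and $T+S^i_2$ are
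$\forall\pih i$-conservative over the closure of $T$ under unnested
applications of $\pih i\text-\ind^R$ and $\pih i\text-\pind^R$, respectively.

His proof has four stages. First comes a witnessing theorem, obtained by a
Henkin construction combined with a maximal consistent set of
$\forall\sih{i-1}$ sentences \cite[Thm.~5.4]{jer}. The construction is then
reworked inside a cut so as to bound the witnesses \cite[Lemma~5.7]{jer}.
Next, the witnesses are packed into one number, using a different encoding
for each of the two rules \cite[Lemma~5.8]{jer}. Finally, the resulting
course-of-values induction is converted to the ordinary rule
\cite[Prop.~4.2]{jer}. The passage from $S^{i+1}_2$ to $T^i_2$ relies on the
theorems of Buss and Parikh.

Another approach is offered by the \emph{flows} of Akbar
Tabatabai~\cite{at:comp,at:wit}. They decompose a provable implication
between $\pih i$ formulas into a uniform chain of implications provable in a
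universal base theory, which amounts to one use of induction. Flows are
constructed by free-cut elimination, followed by an analysis of each rule of
the sequent calculus.

Our aim is to give a direct proof of Je\v r\'abek's theorem. We keep two
ideas from~\cite{jer}: a submodel can be enumerated by successive extrema
(see also Kaye, Paris, and Dimitracopoulos~\cite{kpd}), and tuples of
witnesses, padded with default values, can be compared lexicographically (a
device familiar from Krentel~\cite{krentel}). Two observations make the other
machinery unnecessary. First, if we successively maximize over \emph{all}
bounded $\sih i$ sets, taking $0$ when a set is empty, then the maxima pass
the Tarski--Vaught test by their very definition. Thus we need neither a
maximal set of sentences nor a cut. Second, the induction variable does not
have to encode the witnesses. It only has to bound a numerical value assigned
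to them, and then one formula serves both rules, in their ordinary form.

Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:cons}
proves the theorem (Theorem~\ref{thm:main}), together with its $\sih i$
version \cite[Thm.~5.10]{jer}. Like the original argument, ours uses Buss's
theorem to replace $S^{i+1}_2$ with~$T^i_2$. Section~\ref{sec:buss}, which a
reader who accepts that theorem may skip, derives it from the same two
lemmas. Section~\ref{sec:concl} comments on the scope of the method.

\section{Notation and preliminaries}\label{sec:prelim}

Our conventions are those of~\cite{jer}; see \cite{buss,kra} for background.
All theories include the base theory~$\btc$, and $\vdash$ denotes provability
over it. This is a universal theory in a countable language with symbols for
the $\mathrm{TC}^0$ functions. It proves the elementary properties of $+$,
$\cdot$, $\le$, $|x|$, $\#$, binary digits, and pairing. Moreover, for each
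term $t(x_0,\dots,x_n)$ there is a term $t'(x)$ such that
$\vdash x_0,\dots,x_n\le x\to t(x_0,\dots,x_n)\le t'(x)$.

A $\sih i$ ($\pih i$) formula has a sharply bounded matrix preceded by $i$
alternating, possibly empty, blocks of bounded quantifiers, starting with an
existential (universal) block. A prefix $\forall$ or $\exists$ on a class
stands for a block of unbounded quantifiers. We identify formulas equivalent
in~$\btc$. All these classes are then closed under $\land$ and~$\lor$, and
$\sih i\cup\pih i\subseteq\exists\pih i=\exists\sih{i+1}$.

In order to treat induction and polynomial induction together, we define the
\emph{rank} $\rho$ and the \emph{predecessor} $P$ by
\begin{align*}
\rho(w)&=w,& P(w)&=\max\{w-1,0\}&&\text{in the case of }\ind,\\
\rho(w)&=|w|,& P(w)&=\fl{w/2}&&\text{in the case of }\pind.
\end{align*}
In either case, $\rho$ is nondecreasing, vanishes only at~$0$, and satisfies
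$\rho(w)\le\rho(P(w))+1$ and $\rho(w)<\rho(2w+1)$. The rule
$\Gamma\text-\ppind^R$ is
\[
\frac{\forall x\,\psi(0,x)\qquad
      \forall w,x\,\bigl(\psi(P(w),x)\to\psi(w,x)\bigr)}
     {\forall w,x\,\psi(w,x)},\qquad\psi\in\Gamma.
\]
For a rule $R$, the theory $[T,R]$ is obtained by adding to $T$ the
conclusions of those instances of $R$ whose premises are provable in~$T$. The
theories $T^i_2$ (in the case of $\ind$) and $S^i_2$ (in the case of $\pind$)
are given by the scheme $\sih i\text-\ppind$:
\[
\psi(0,x)\land\forall w\,\bigl(\psi(P(w),x)\to\psi(w,x)\bigr)
  \to\forall w\,\psi(w,x),\qquad\psi\in\sih i.
\]

\begin{Thm}[Buss~\cite{buss:cons}]\label{thm:buss}
For $i>0$, every $\forall\exists\sih{i+1}$ sentence provable in $S^{i+1}_2$
is provable in~$T^i_2$.
\end{Thm}

\section{Conservation}\label{sec:cons}

Fix $i>0$ and one of the two cases, $\ind$ or~$\pind$.

\begin{Def}\label{def:greedy}
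Let $\p{\theta_j,t_j}$, $j\ge1$, list all pairs consisting of a $\sih i$
formula with free variables among $y,x_0,x_1,\dots$, and a term with
variables among $x_0,x_1,\dots$. Inserting trivial pairs where necessary, we
arrange that no $x_l$ with $l\ge j$ is free in the $j$th pair. Put
\[
A_j(x_0,\dots,x_{j-1},y)\;:=\;y=0\lor(y\le t_j\land\theta_j).
\]
A finite or infinite sequence $a_0,a_1,\dots$ is \emph{admissible} if each of
its entries $a_j$, $j\ge1$, is a solution $y$ of $A_j(a_0,\dots,a_{j-1},y)$.
It is \emph{greedy} if each such $a_j$ is a solution of maximal rank.
\end{Def}

For sequences $x_0,\dots,x_k$ with $k\in\omega$, admissibility is expressed
by a $\sih i$ formula $F_k$, and greediness by a first-order formula~$G_k$.
Since $0$ is always a solution, we have:
\begin{itemize}
\item[$(*)$] If an admissible sequence is not greedy, we can replace some
$a_j$, $j\ge1$, with an element of higher rank, and all later entries
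with~$0$, so that the sequence stays admissible.
\end{itemize}

\begin{Lem}\label{lem:model}
Let $a_0,a_1,\dots$ be an infinite greedy sequence in $M\vDash\btc$. Then
$K=\{a_j:j\in\omega\}$ is a substructure of~$M$, all $\sih i$ and $\pih i$
formulas are absolute between $K$ and~$M$, and
$K\vDash\btc+\sih i\text-\ppind$.
\end{Lem}
\begin{proof}
Consider a nonempty set $X=\{y\le t(\vec a):M\vDash\theta(\vec a,y)\}$, where
$t$ is a term, $\theta\in\sih i$, and $\vec a\in K$. By the choice of the
list, some $a_j$ is an element of $X\cup\{0\}$ of maximal rank. If $a_j=0$,
then $X=\{0\}$, so $a_j\in X$ in any event. Thus
\begin{equation}\label{eq:max}
\text{$K$ contains an element of $X$ whose rank is maximal in $X$.}
\end{equation}

Taking $X=\{t(\vec a)\}$, we see that $K$ is a substructure, and therefore a
model of~$\btc$. Absoluteness follows by induction on the subformulas of a
$\sih i$ formula. Indeed, the witnesses in $M$ to a subformula
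$\exists y\le t\,\theta$ form a set of the above kind, and so do the
counterexamples to a subformula $\forall y\le t\,\theta$. If there are any,
\eqref{eq:max} provides one in~$K$.

Now work in~$K$. Let $\psi(w)$ be a $\sih i$ formula with parameters that
satisfies the hypotheses of induction, and let $d$ be arbitrary. Put
$D=[0,d]$ in the case of $\ind$, and $D=\{\fl{d/2^u}:u\le|d|\}$ in the case
of~$\pind$. The set $\{w\in D:\psi(w)\}$ contains~$0$, hence it has an
element $c$ of maximal rank by \eqref{eq:max} and absoluteness. If $c\ne d$,
then $c=P(c')$ for some $c'\in D$ of higher rank, and the induction step
gives $\psi(c')$, a contradiction. Hence $\psi(d)$.
\end{proof}

\begin{Lem}\label{lem:value}
Let $\chi(x)\in\exists\pih i$ and
$\sih i\text-\ppind\vdash\forall x\,\chi(x)$. Then there are a $\sih i$
formula $F(x,\vec y)$ and terms $v(x,\vec y)$, $s(x)$ such that $\btc$ proves
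\begin{gather}
F(x,\vec0),\label{eq:zero}\\
F(x,\vec y)\to\vec y\le s(x)\land v(x,\vec y)<\rho(s(x)),\label{eq:bound}\\
\neg\chi(x)\land F(x,\vec y)\to
  \exists\vec z\,\bigl(F(x,\vec z)\land v(x,\vec z)>v(x,\vec y)\bigr).
  \label{eq:step}
\end{gather}
\end{Lem}
\begin{proof}
In the situation of Lemma~\ref{lem:model}, $\chi(a_0)$ holds in~$K$, hence
in~$M$. By compactness, there is $k\ge1$ such that
\begin{equation}\label{eq:greedy}
\vdash G_k(x,y_1,\dots,y_k)\to\chi(x).
\end{equation}
Let $F=F_k$, so that \eqref{eq:zero} holds. By bounding the terms
$t_1,\dots,t_k$ in turn, we find a term $b(x)$ such that $F(x,\vec y)$
implies $\rho(y_j)<B:=\rho(b(x))$ for all~$j$. Put
\[
v(x,\vec y)=\rho(y_1)B^{k-1}+\rho(y_2)B^{k-2}+\dots+\rho(y_k).
\]
Let $s=b^k$ in the case of $\ind$, and $s=b\#\cdots\#b$ with $k$ factors in
the case of~$\pind$. Then $\rho(s)\ge B^k$, which gives~\eqref{eq:bound}. If
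$\neg\chi(x)$ and $F(x,\vec y)$, the sequence $x,\vec y$ is not greedy
by~\eqref{eq:greedy}. The change described in $(*)$ increases a base-$B$
digit of $v$ and preserves the more significant digits, which
gives~\eqref{eq:step}.
\end{proof}

\begin{Thm}[Je\v r\'abek~\cite{jer}]\label{thm:main}
Let $i>0$, let $T$ be $\forall\sih i$-axiomatized, and let $\Gamma$ be
$\pih i$ or~$\sih i$. Then $T+S^{i+1}_2$ is $\forall\Gamma$-conservative over
$[T,\Gamma\text-\ind^R]$, and $T+S^i_2$ is $\forall\Gamma$-conservative over
$[T,\Gamma\text-\pind^R]$.
\end{Thm}
\begin{proof}
Let $T+S^{i+1}_2$ ($T+S^i_2$, respectively) prove $\forall x\,\varphi(x)$,
where $\varphi\in\Gamma$; by pairing, one variable suffices. Let $\tau$ be
the conjunction of the $\forall\sih i$ axioms of $T$ used in the proof. The
formula $\chi(x):=\tau\to\varphi(x)$ is $\exists\pih i$, and it is provable
in $\sih i\text-\ppind$ (by Theorem~\ref{thm:buss} in the case of~$\ind$).
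Take $F$, $v$, and $s$ from Lemma~\ref{lem:value}.

For $\Gamma=\pih i$, we apply the rule to the $\pih i$ formula
\[
\psi(w,x)\;:=\;\varphi(x)\lor\forall\vec y\le s(x)\,
  \bigl(F(x,\vec y)\to v(x,\vec y)+\rho(w)<\rho(s(x))\bigr).
\]
Let us check the premises in~$T$. We have $\psi(0,x)$ by~\eqref{eq:bound}.
For the induction step, assume $\psi(P(w),x)$, $\neg\varphi(x)$, and
$F(x,\vec y)$. Then $\neg\chi(x)$, so there is $\vec z$ as
in~\eqref{eq:step}, and $\vec z\le s(x)$ by~\eqref{eq:bound}. Consequently,
\[
v(x,\vec y)+\rho(w)\le v(x,\vec z)+\rho(P(w))<\rho(s(x)),
\]
as required. The rule now yields $\psi(s(x),x)$. Its second disjunct fails at
$\vec y=\vec0$ by~\eqref{eq:zero}, which leaves~$\varphi(x)$.

For $\Gamma=\sih i$, we use instead
\[
\psi(w,x)\;:=\;\varphi(x)\lor\exists\vec y\le s(x)\,
  \bigl(F(x,\vec y)\land\rho(w)\le v(x,\vec y)\bigr).
\]
The base case follows from~\eqref{eq:zero}, the induction step from
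\eqref{eq:step} and~\eqref{eq:bound}, and $\psi(s(x),x)$ implies $\varphi(x)$
by~\eqref{eq:bound}.
\end{proof}

\section{Buss's theorem}\label{sec:buss}

Lemmas \ref{lem:model} and~\ref{lem:value} do not depend on
Theorem~\ref{thm:buss}, and we now use them to prove it. The plan, which is
to extract a single improvement step and then iterate it, is the one used in
the model-theoretic proofs of Zambella~\cite{zam} and Avigad~\cite{avi}.
Obtaining a whole computation from one maximization goes back
to~\cite{krentel,buss:cons}.

We need three textbook properties of $T^i_2$ for $i>0$, each of which takes
one $\sih i$ induction to prove \cite{buss,kra}. The theory proves
$\pih i\text-\ind$. It proves that nonempty bounded $\sih i$-definable sets
have greatest elements. Finally, $\sih i$ is closed in $T^i_2$ under sharply
bounded universal quantifiers.

\begin{proof}[Proof of Theorem~\ref{thm:buss}]
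Let $S^{i+1}_2\vdash\forall x\,\chi(x)$, where $\chi\in\exists\pih i$. Apply
Lemma~\ref{lem:value} for $\pind$, with $i+1$ in place of~$i$. Let $\pi(x,u)$
be the $\pih i$ formula stating that $u$ codes a tuple $\vec y$ together with
witnesses to the leading bounded existential quantifiers of $F(x,\vec y)$,
and write $v(x,u)$ for $v(x,\vec y)$. We say that $u'$ \emph{improves} $u$ if
$\pi(x,u')$ and $v(x,u')>v(x,u)$; this is a $\pih i$ condition. After we
enlarge~$s$, $\btc$ proves $\exists u\,\pi(x,u)$ and
\begin{gather}
\pi(x,u)\to u\le s(x)\land v(x,u)<|s(x)|,\label{eq:pibound}\\
\neg\chi(x)\land\pi(x,u)\to\exists u'\,(u'\text{ improves }u).
  \label{eq:pistep}
\end{gather}
From now on, Definition~\ref{def:greedy} is read at level~$i$, in the case
of~$\ind$. We consider sequences that start with $x_0=\p{x,u}$, and we regard
$x$ and $u$ as terms in~$x_0$.

\medskip\noindent\emph{One improvement.}
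Suppose that $\neg\chi(x)\land\pi(x,u)$ holds in a model of~$\btc$. By
Lemma~\ref{lem:model}, any infinite greedy sequence starting with $\p{x,u}$
enumerates a submodel in which this formula still holds. By \eqref{eq:pistep}
and absoluteness, the sequence contains an improvement of~$u$. Compactness
thus gives $m\in\omega$ such that
\[
\vdash\neg\chi(x)\land\pi(x,u)\land G_m(x_0,\dots,x_m)
  \to\bigvee_{j\le m}(x_j\text{ improves }u).
\]
For each $j\le m$, let $j'>j$ be an index at which our list defines the set
\[\{y\le1:x_j\text{ does not improve }u\}.\]
In a greedy sequence, $x_{j'}=0$ iff $x_j$ improves~$u$. Let $n$, larger than
all the $j'$, be an index at which the list defines
\[\Bigl\{y\le s(x):\bigvee_{j\le m}(x_{j'}=0\land y=x_j)\Bigr\}.\]
In a greedy sequence, this is the set of improvements of $u$ among
$x_0,\dots,x_m$, by~\eqref{eq:pibound}. We have therefore found $n$ such that
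$t_n=s(x)$ and
\begin{equation}\label{eq:one}
\vdash\neg\chi(x)\land\pi(x,u)\land G_n(\p{x,u},x_1,\dots,x_n)
  \to x_n\text{ improves }u.
\end{equation}

\medskip\noindent\emph{Iteration.}
Work in~$T^i_2$, and assume $\neg\chi(x)$. Fix $u_0$ such that $\pi(x,u_0)$,
and put $N=|s(x)|$. Given a table with rows $x_{r,1},\dots,x_{r,n}$ for
$r<N$, write $u_{r+1}=x_{r,n}$, and call the table admissible if all the
sequences
\begin{equation}\label{eq:row}
\p{x,u_r},\ x_{r,1},\ \dots,\ x_{r,n}\qquad(r<N)
\end{equation}
are admissible. Since $u_0\le s(x)$ and $t_n=s(x)$, an admissible table has
$u_r\le s(x)$ for all~$r$. Its entries thus have at most $\ell$ bits, where
$\ell$ is the length of a fixed term in~$x$. We code the table by a number
below $2^{Nn\ell}$, writing its entries row after row as $\ell$-bit blocks,
with the first entry most significant.

The codes of admissible tables form a $\sih i$-definable set that
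contains~$0$. Take its greatest element. In this table, each sequence
\eqref{eq:row} is greedy: otherwise we could apply $(*)$ to it and fill the
later rows with zeros, obtaining an admissible table with a larger code.
Hence \eqref{eq:one} and $\pih i\text-\ind$ give
$\pi(x,u_r)\land v(x,u_r)\ge r$ for all $r\le N$. For $r=N$, this
contradicts~\eqref{eq:pibound}.
\end{proof}

\section{Conclusion}\label{sec:concl}

Conservation over the $\pih i$ rules, conservation over the $\sih i$ rules,
and Buss's theorem for $i>0$ all follow by compactness from the fact that a
greedy sequence enumerates a model of induction. The induction formula in
Theorem~\ref{thm:main} is determined by $\varphi$ and a number~$k$; the
theory $T$ and the given proof affect only the choice of~$k$.

The definition of the value $v$ requires a common bound on the witnesses. For
this reason, the argument does not address $\forall\exists\sih i$-axiomatized
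theories~$T$. Such theories are covered by the witnessing theorem
\cite[Thm.~5.4]{jer}, which we have bypassed. Whether conservation over the
$\pih i$ rules extends to them is the subject of \cite[Question~5.19]{jer}.

\end{document}
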